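\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diam}{diam}

\title[Poisson statistics for $\alpha(n+\log n)$]{Poissonian Correlations of All Orders\\ for $\alpha(n+\log n)$: The Liouville Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

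\begin{document}

\begin{abstract}
Let $\alpha$ be any Liouville number and let $\beta\ne0$. We prove that $(\alpha n+\beta\log n)$, and in particular $(\alpha(n+\log n))$, has Poissonian correlations of all orders and exponentially distributed gaps along a set of $N$ of upper logarithmic density one. The main tool is a polynomial lower bound for sparse integer combinations of the numbers $e^{\gamma d/q}$, valid for every $\gamma>0$ outside $q^\varepsilon$ values of $d$. We also obtain exponential gaps along a subsequence for $(\alpha(n+n^{-\sigma}))$, $0<\sigma<1$, when $\alpha$ has irrationality exponent at least $1+1/\sigma$, and for $(\alpha(n+(\log n)/n))$ for almost every $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The pair correlation of $(\alpha n+\beta\log n)$ modulo one is now completely understood. This paper concerns its higher correlations and its gap distribution.

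Let $(x_n)$ be a real sequence. For $k\ge2$ and $F\in C_c(\RR^{k-1})$, put
\[
 R_{k,N}(F)=\frac1N\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}\ \sum_{m\in\ZZ^{k-1}}
 F\Bigl(\bigl(N(x_{n_i}-x_{n_{i+1}}+m_i)\bigr)_{1\le i<k}\Bigr).
\]
The sequence has \emph{Poissonian correlations of all orders} if $R_{k,N}(F)\to\int F$ for all $k$ and $F$. The case $k=2$ is Poissonian pair correlation (PPC). The points $x_1,\dots,x_N$ cut $\RR/\ZZ$ into $N$ arcs, possibly of length zero. Let $G_N(s)$ be the proportion of these arcs that are longer than $s/N$. The sequence has \emph{exponential gaps} if $G_N(s)\to e^{-s}$ for all $s>0$. Independent uniform points have both properties almost surely. PPC alone does not determine the gaps: $(\sqrt n)$ with the squares removed has PPC \cite{EMV}, but its gaps are not exponential \cite{EM}.

\medskip
\noindent\textbf{Higher correlations.} Poissonian correlations of all orders are known for almost all dilates of lacunary integer sequences \cite{RZ}, for $(\alpha(\log n)^A)$ with $A>1$ \cite{LT}, and for certain dilated sequences of rough numbers \cite{Hauke}. For power sequences, the results of \cite{LT2,LRT,TY} reach a finite order that depends on the exponent. Rudnick, Sarnak and Zaharescu \cite{RSZ} obtained all orders for $(\alpha n^2)$ along a subsequence of $N$, for $\alpha$ that are well approximated by suitable rationals. Marklof and Str\"ombergsson \cite{MS} determined the gap distribution of $(\beta\log n)$.

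\medskip
\noindent\textbf{Almost linear sequences.} Answering a question of Aistleitner, El-Baz and Munsch \cite{AEM}, Tan, Zhang and Zhou \cite{TZZ1} showed that $(\alpha(n+\log n))$ has PPC for almost all $\alpha$. Yesha \cite{Yesha} proved PPC for $(\alpha n+\beta\log n)$ for every non-Liouville irrational $\alpha$ and every $\beta\neq0$. The exact criterion followed.

\begin{theorem}[\cite{TZZ2}, Theorem 1.1]\label{thm:TZZ}
Let $\beta\ne0$. Then $(\alpha n+\beta\log n)$ has PPC if and only if $\alpha$ is irrational and $\log q_{j+1}=o(q_j)$ along those convergents $p_j/q_j$ of $\alpha$ for which $\beta(p_j/q_j-\alpha)>0$.
\end{theorem}

To our knowledge, the gap distribution has not been determined for any irrational $\alpha$, even along a subsequence. Our main result does this for all Liouville numbers, including those for which PPC fails.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a Liouville number and let $\beta\ne0$. There is a set $\mathcal N\subset\NN$ of upper logarithmic density one such that $(\alpha n+\beta\log n)$ has Poissonian correlations of all orders and exponential gaps as $N\to\infty$ in $\mathcal N$. In particular, this holds for $(\alpha(n+\log n))$.
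\end{theorem}

It follows from a uniform statement in which all parameters may vary with $N$.

\begin{theorem}\label{thm:uniform}
Let $N\to\infty$ along a sequence. For each $N$ let $\alpha\in\RR$, let $\beta$ lie in a fixed compact subset of $\RR\setminus\{0\}$, and let $a/q$ be a reduced fraction. Suppose that
\begin{equation}\label{eq:hyp}
 q\to\infty,\qquad \frac{\log q}{\log N}\to0,\qquad \Bigl|\alpha-\frac aq\Bigr|\le\frac{|\beta|}{2N}.
\end{equation}
Then the points $\alpha n+\beta\log n$, $n\le N$, have Poissonian correlations of all orders and exponential gaps.
\end{theorem}

For example, for $\alpha=\beta=\sum_{i\ge1}10^{-i!}$ one may take all $N$ with $\sqrt i\cdot i!\le\log_{10}N\le i\cdot i!$ for some $i$. The bound $|\beta|/(2N)$ cannot be replaced by $2|\beta|/N$, by the examples in \cite[\S5.2]{TZZ2}.

For smaller perturbations of $n$, the same reduction needs much weaker approximations to $\alpha$.

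\begin{theorem}\label{thm:decay}
Each of the following sequences has exponential gaps along a subsequence of $N$.
\begin{enumerate}
\item[(i)] $(\alpha n+\beta n^{-\sigma})$, where $0<\sigma<1$, $\beta\ne0$, and $\alpha$ is irrational with irrationality exponent at least $1+1/\sigma$.
\item[(ii)] $(\alpha n+\beta(\log n)/n)$, for almost every $\alpha$ and all $\beta\ne0$.
\end{enumerate}
In both cases one may take $\beta=\alpha$.
\end{theorem}

By the Jarn\'ik--Besicovitch theorem, the set of $\alpha$ in (i) has Hausdorff dimension $2\sigma/(1+\sigma)$, which tends to $1$ as $\sigma\to1$.

\begin{remark}
One expects $(\alpha(n+\log n))$ to have exponential gaps for almost every $\alpha$, along all $N$. We do not prove this. The condition $q=N^{o(1)}$ is essential to our method, and the Liouville numbers form a residual set of measure zero.
\end{remark}

\noindent\textbf{Strategy.} As in \cite{MS}, we invert the logarithm. The number of points near a random position then becomes a sum of $\asymp q$ indicators, each of probability $\asymp1/q$. When $\alpha-a/q$ is negligible, as it is at most of the scales in Theorem~\ref{thm:main}, their joint law is governed by the sums
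\[
 h_1e^{j_1/(q\beta)}+\dots+h_ke^{j_k/(q\beta)},\qquad |h_i|\le q^{O(1)},\quad |j_i|\ll q.
\]
For fixed $q$, Weyl's theorem would suffice. In the range \eqref{eq:hyp} we need lower bounds of size $q^{-O(1)}$. Repulsion arguments with derivatives, as in \cite{LT,TY}, do not give them, since all translates of the exponential are proportional. The sums may even vanish. We show instead that they can be very small only if some difference $j_i-j_l$ lies in a set of size $q^\varepsilon$. For this we use the determinant method of Bombieri and Pila \cite{BP} and of Pila and Wilkie \cite{PW}. The idea of applying it to points \emph{near} a definable set is due to Habegger \cite{Hab}; we prove the case that we need. The exceptional differences are then handled by averaging over the residue classes modulo $q$.

\medskip
\noindent\textbf{Organization.} The bound for sparse sums is proved in Section~\ref{sec:count}. In Section~\ref{sec:reduction} we compute the factorial moments of a truncated counting function. The theorems are deduced in Section~\ref{sec:completion}.

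\medskip
\noindent\textbf{Notation.} We write $\ee(t)=\exp(2\pi it)$ and $(X)_k=X(X-1)\cdots(X-k+1)$. Implied constants may depend on the order $k$ and on fixed intervals and compact sets, but never on $N$ or $q$.

\section{A counting estimate for sparse exponential sums}\label{sec:count}

\begin{proposition}\label{prop:count}
Let $k,C\in\NN$ and $\varepsilon>0$. There is $A$ such that for all sufficiently large $q$ and all $\gamma\in[1/C,C]$ there is a set $\cD\subset\ZZ$ with $\sharp\cD\le q^\varepsilon$ and the following property. If $h_i,d_i$ are integers with
\[
 h_1\ne0,\qquad |h_i|\le q^C,\qquad |d_i|\le Cq,\qquad d_2,\dots,d_k\notin\cD,
\]
then
\[
 \Bigl|h_1+\sum_{i=2}^kh_ie^{\gamma d_i/q}\Bigr|\ge q^{-A}.
\]
\end{proposition}

\emph{Definable} means definable in $\RR_{\rm an}$, the real field with restricted analytic functions. Semialgebraic sets have \emph{bounded complexity} if they are described by boundedly many polynomials of bounded degree. Besides elementary semialgebraic and o-minimal geometry, we use the following facts.

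\begin{enumerate}
\item[(F1)] $\RR_{\rm an}$ is o-minimal and polynomially bounded \cite{vdD1}. In particular, a positive definable function $\psi$ on $(0,1)$ satisfies $\psi(\tau)\ge\tau^M$ for some $M$ and all small $\tau$.
\item[(F2)] Given $b$ and a definable family of subsets of a bounded box, all of dimension at most $l$, each member is covered by the images of $O(1)$ maps on $(0,1)^l$ with $C^b$ norm $O(1)$ \cite[\S5]{PW}.
\item[(F3)] A Hausdorff limit of compact semialgebraic sets of bounded complexity is semialgebraic \cite{vdD2}.
\item[(F4)] A semialgebraic subset of a bounded box, of bounded complexity, has $O(1)$ connected components, each of bounded complexity. Two points of a component are joined within it by a semialgebraic path of length $O(1)$ \cite[Chapter~4]{YC}.
\item[(F5)] If $g_1,\dots,g_l$ are analytic algebraic functions on an interval and no difference $g_i-g_j$ with $i\ne j$ is constant, then $e^{g_1},\dots,e^{g_l}$ are linearly independent over the algebraic functions. This is classical, and follows from \cite{Ax}.
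\end{enumerate}

\begin{lemma}\label{lem:det}
Let $1\le m\le n$ and $\varepsilon>0$. Consider a definable family of subsets $Z$ of a bounded box in $\RR^n$, all of dimension less than $m$. There is $A_0$ such that, for every member $Z$ and every large $Q\in\NN$, the points of $Q^{-1}\ZZ^n$ within distance $Q^{-A_0}$ of $Z$ lie in $O(Q^\varepsilon)$ real algebraic sets of bounded complexity and dimension less than $m$.
\end{lemma}

\begin{proof}
Suppose first that $n=m$. If $m=1$, then $Z$ has $O(1)$ points and $A_0=1$ works. Let $m\ge2$. For a degree $d$ put $D=\binom{d+m}m$. List the monomials in $m-1$ variables by increasing degree, and let $b$ be the sum of the degrees of the first $D$ of them. Then $b\gg D^{m/(m-1)}$, so $b/(dD)\to\infty$ as $d\to\infty$. Fix $d$ with $\varepsilon b/(m-1)\ge dD+1$, and put $A_0=dD+1$.

Apply (F2) with $l=m-1$, and cut each domain into $O(Q^\varepsilon)$ cubes of side at most $\rho=Q^{-\varepsilon/(m-1)}$. Take $D$ points in the image of one cube, and form the determinant of the values at these points of the $D$ monomials of degree at most $d$ in $m$ variables. Expand each entry in the parameters of the cube to order $b-1$, with remainder $O(\rho^b)$. By the Cauchy--Binet formula the determinant is $O(\rho^b)=O(Q^{-dD-1})$. This bound persists if the points are moved by at most $Q^{-A_0}$.

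At points of $Q^{-1}\ZZ^m$ the determinant lies in $Q^{-dD}\ZZ$, so it vanishes. Hence all points of $Q^{-1}\ZZ^m$ within $Q^{-A_0}$ of the image of one cube lie on a single hypersurface of degree at most $d$.

For $n>m$, apply this to each projection of $Z$ to $m$ coordinates, with $\varepsilon/\binom nm$ in place of $\varepsilon$. Choose one hypersurface for each projection and intersect their preimages. No projection of the intersection to $m$ coordinates has interior points, so its dimension is less than $m$.
\end{proof}

Fix $k\ge2$ and $C$. Write the points of $\cB=[-C,C]^{k-1}\times[-1,1]^k$ as $P=(s,u)$, where $s=s(P)=(s_2,\dots,s_k)$. Put $s_1=0$ and
\[
 E_S(P)=\sum_{i\in S}u_ie^{\gamma s_i},\qquad E=E_{\{1,\dots,k\}}.
\]
We call $S$ \emph{proper} if $1\in S\subsetneq\{1,\dots,k\}$.

\begin{lemma}\label{lem:remez}
Fix a bound on complexity. There is $M$ such that the following holds for all small $\tau>0$ and all $\gamma\in[1/C,C]$. Let $W\subset\cB$ be a connected semialgebraic set obeying that bound, with
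\begin{equation}\label{eq:W}
 \diam s(W)\ge\tau,\qquad \inf_W|E_S|\ge\tau\quad\text{for all proper }S.
\end{equation}
Then $\sup_W|E|\ge\tau^M$.
\end{lemma}

\begin{proof}
Let $\psi(\tau)$ be the infimum of $1$ and of the numbers $\sup_W|E|$, over all $\gamma$ and $W$ as in the statement. The sets $W$ form a semialgebraic family, so $\psi$ is definable. By (F1) it suffices to show that $\psi(\tau)>0$.

Suppose that $\psi(\tau)=0$. Pass to a limit of the numbers $\gamma$ and a Hausdorff limit of the sets $\overline W$. By (F3) we obtain a compact connected semialgebraic set that satisfies \eqref{eq:W} and on which $E=0$. It contains an arc, parametrized by analytic algebraic functions, on which $s$ is not constant. Let $S$ be the set of those $i$ for which $s_i$ is constant on the arc. Then $S$ is proper. Group the terms of $E$ according to the classes of the functions $s_i$ modulo constants. By (F5), $E_S=0$ on the arc. This contradicts \eqref{eq:W}.
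\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $B,\varepsilon>0$. There is $A$ such that for all large $q$ and all $\gamma\in[1/C,C]$, the points $P=(s,u)\in\cB$ with $s\in q^{-1}\ZZ^{k-1}$, $u\in q^{-C}\ZZ^k$ and
\begin{equation}\label{eq:nondeg}
 |E(P)|\le q^{-A},\qquad |E_S(P)|\ge q^{-B}\quad\text{for all proper }S
\end{equation}
give at most $q^\varepsilon$ different values of $s$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data $(q,A,\gamma,\cS)$ with $q,A\to\infty$, where $\cS$ consists of more than $q^\varepsilon$ such points with pairwise different $s$.

Let $m$ be the least integer with the following property: for some $\varepsilon'>0$, along some subsequence, there are semialgebraic sets $V\subset\cB$ of bounded complexity and dimension at most $m$ with $\sharp(\cS\cap V)\ge q^{\varepsilon'}$. Taking $V=\cB$ shows that $m\le 2k-1$. Also $m\ge1$, since $V$ has $O(1)$ points if its dimension is zero. We pass to this subsequence.

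Only finitely many level sets of $|E|$ on $V$ have dimension $m$. So we may choose $\eta\in(q^{-A},2q^{-A})$ such that $Z=V\cap\{|E|=\eta\}$ has dimension less than $m$. These sets $Z$ belong to one definable family. Apply Lemma~\ref{lem:det} with $Q=q^C$ and exponent $\varepsilon'/(2C)$, and put
\[
 A_1=\max(CA_0,B+1),\qquad \rho=q^{-A_1},\qquad \tau=\rho q^{-2}.
\]
If half of the points of $\cS\cap V$ were within $\rho$ of $Z$, then one algebraic set of bounded complexity and dimension less than $m$ would contain $\gg q^{\varepsilon'/2}$ of them. By the minimality of $m$, this happens only finitely often. So eventually at least $q^{\varepsilon'}/2$ points of $\cS\cap V$ are at distance more than $\rho$ from $Z$.

For $P\in V$, let $W_P$ be the connected component containing $P$ of the intersection of $V$ with the open ball of radius $\rho$ about $P$. By Hardt's triviality theorem the sets $W_P$ form a semialgebraic family. Hence
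\[
 V_0=\{P\in V:\diam s(W_P)<\tau\}
\]
is semialgebraic of bounded complexity. Join two points of a component of $V_0$ by a path as in (F4), and cut it into $O(1/\rho)$ pieces of length less than $\rho$. Each piece lies in $W_P$, where $P\in V_0$ is its initial point. So $s$ varies by $O(\tau/\rho)=O(q^{-2})$ on each component of $V_0$. The values of $s$ on $\cS$ are $1/q$-separated, and thus $\sharp(\cS\cap V_0)=O(1)$.

We can therefore choose $P\in(\cS\cap V)\setminus V_0$ at distance more than $\rho$ from $Z$. The connected set $W_P$ misses $Z$, and $|E(P)|<\eta$, so $|E|<\eta$ on $W_P$. On the other hand $\diam s(W_P)\ge\tau$, and $|E_S|\ge q^{-B}-O(\rho)\ge\tau$ on $W_P$ for all proper $S$. Lemma~\ref{lem:remez} now gives
\[
 2q^{-A}\ge q^{-M(A_1+2)}.
\]
Since $M$ and $A_1$ are fixed and $A\to\infty$, this is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
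We use induction on $k$. The case $k=1$ is trivial. Let $A'$ and $\cD'$ be given by the case $k-1$ with exponent $\varepsilon/2$. Apply Lemma~\ref{lem:nondeg} with $B=A'+C$ and exponent $\varepsilon/2$. Let $\cD$ consist of $\cD'$ and of the numbers $qs_2$, where $s$ runs over the values counted in that lemma. Then $\sharp\cD\le2q^{\varepsilon/2}\le q^\varepsilon$.

Given $h_i,d_i$ as in the statement, put $s_i=d_i/q$ and $u_i=h_i/q^C$. By induction, $|E_S(P)|\ge q^{-B}$ for all proper $S$. As $d_2\notin\cD$, the first inequality in \eqref{eq:nondeg} fails. The sum in question is $q^CE(P)$, so the proposition follows.
\end{proof}

\section{Reduction to residue classes}\label{sec:reduction}

Let $y$ be uniformly distributed modulo one. For a bounded interval $I$, put
\[
 X_N(I)=\sharp\{(n,m)\in\ZZ^2:1\le n\le N,\ N(x_n-y-m)\in I\}.
\]
In this section $N$ tends to infinity along a sequence of real numbers, and $x_n=f(n)$, where $f$ may depend on $N$. We assume that
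\begin{equation}\label{eq:form}
 qf(Nt)-aNt=J\phi_N(t)+c_N\qquad(0<t<2),
\end{equation}
where $a/q$ is a reduced fraction, $c_N\in\RR$, and, with $L=N/q$,
\begin{equation}\label{eq:JL}
 J\to\infty,\qquad L\to\infty,\qquad \log J=o(\log L).
\end{equation}
We treat two cases.
\begin{enumerate}
\item[(Log)] $\phi_N(t)=\kappa t+\log t$ with $|\kappa|\le1/2$, and $J=q\beta$ with $\beta$ in a fixed compact subset of $(0,\infty)$. Both $\kappa$ and $\beta$ may depend on $N$.
\item[(Pow)] For a fixed $\sigma>0$, $\phi_N(t)\to-t^{-\sigma}$ with all derivatives, locally uniformly on $(0,2)$.
\end{enumerate}

Fix $0<\delta_0<\delta_1\le5/4$. For large $N$, the function $\phi_N$ is increasing on $[\delta_0/4,7/4]$. Let $\Psi_N$ be its inverse there. Then $\Psi_N'\asymp1$, and each derivative of $\Psi_N$ is bounded uniformly in $N$.

\subsection{Inversion}

By periodicity we may write $qy-c_N=b+z$, where $b\in\{0,\dots,q-1\}$ and $z\in[0,1)$ are uniform and independent. By \eqref{eq:form}, the equation $N(x_n-y-m)=x$ is equivalent to
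\begin{equation}\label{eq:invert}
 J\phi_N(n/N)=j+z+x/L,\qquad\text{where } j=b+qm-an.
\end{equation}
The map $(n,m)\mapsto(n,j)$ is a bijection onto the pairs with $n\equiv\bar a(b-j)\pmod q$, where $a\bar a\equiv1\pmod q$. Put
\[
 \cJ=\{j\in\ZZ:\phi_N(\delta_0)\le j/J\le\phi_N(\delta_1)\}.
\]
For $j\in\cJ$, let $\xi_j(I)$ be the number of $n\equiv\bar a(b-j)\pmod q$ with $n/N\in[\delta_0/4,7/4]$ that satisfy \eqref{eq:invert} for some $x\in I$. Our truncated counting function is
\[
 Y_N(I)=\sum_{j\in\cJ}\xi_j(I).
\]

\begin{proposition}\label{prop:moments}
In both cases, for disjoint bounded intervals $I_1,\dots,I_p$ and $k_1,\dots,k_p\in\NN$,
\[
 \EE\prod_{l=1}^p\bigl(Y_N(I_l)\bigr)_{k_l}\longrightarrow\prod_{l=1}^p\bigl((\delta_1-\delta_0)|I_l|\bigr)^{k_l}.
\]
\end{proposition}

To describe $\xi_j(I)$, put
\[
 w_j=\frac1J\Psi_N'\Bigl(\frac jJ\Bigr),\qquad
 \theta_j=L\Psi_N\Bigl(\frac{j+z}J\Bigr)-\frac{\bar a(b-j)}q.
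\]
Then
\begin{equation}\label{eq:w}
 \sharp\cJ\asymp J,\qquad w_j\asymp J^{-1},\qquad \sum_{j\in\cJ}w_j=\delta_1-\delta_0+O(J^{-1}).
\end{equation}
Solving \eqref{eq:invert} for $n$ and using the mean value theorem, we get
\[
 \frac{n-\bar a(b-j)}q=\theta_j+w_jx+O(J^{-2}).
\]
As a function of $x$, the left side is continuous and increasing. Thus $\xi_j(I)$ counts the integers in an interval whose endpoints are within $O(J^{-2})$ of those of $\theta_j+w_jI$. So for large $N$ there are non-random arcs $\Delta_j^\pm(I)\subset\RR/\ZZ$ with
\begin{equation}\label{eq:sandwich}
 \mathbf 1_{\Delta_j^-(I)}(\theta_j)\le\xi_j(I)\le\mathbf 1_{\Delta_j^+(I)}(\theta_j),\qquad |\Delta_j^\pm(I)|=w_j|I|+O(J^{-2}).
\end{equation}

\subsection{Derivative estimates}

For $j_1,\dots,j_k\in\cJ$, $z\in[0,1]$ and $u\in\RR^k$, write
\[
 s_i=\frac{j_i+z}J,\qquad F_r(u)=\sum_{i=1}^ku_i\Psi_N^{(r)}(s_i).
\]

\begin{lemma}\label{lem:deriv}
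Fix $k$, and let $N$ be large.
\begin{enumerate}
\item[(a)] In case \textup{(Log)} there are constants $R,M$ such that, for $u\in[-1,1]^k$,
\[
 \max_{2\le r\le R}|F_r(u)|\gg\Bigl|\sum_iu_ie^{j_i/J}\Bigr|^M.
\]
\item[(b)] In case \textup{(Pow)}, if the $j_i$ are distinct, then
\[
 \max_{2\le r\le k+1}|F_r(u)|\gg J^{1-k}\max_i|u_i|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Psi$ be the inverse of $\kappa t+\log t$ on $(0,2)$. It is analytic on a left half-line and satisfies $\Psi'=\Psi/(1+\kappa\Psi)$. In the variables $t_i=\Psi(s_i)$, each $F_r$ is therefore a fixed element of the Noetherian ring
\[
 \RR[\kappa,\ t_i,\ u_i,\ (1+\kappa t_i)^{-1}:1\le i\le k].
\]
Choose $R$ such that $F_2,\dots,F_R$ generate the ideal $(F_2,F_3,\dots)$.

Consider the compact box $|\kappa|\le1/2$, $t_i\in[\delta_0/4,7/4]$, $|u_i|\le1$. If $F_2,\dots,F_R$ vanish at a point of this box, then so does every $F_r$ with $r\ge2$. By analyticity, $\sum_iu_i\Psi''(s_i+v)=0$ for all $v\le0$. As $s\to-\infty$ we have
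\[
 \Psi''(s)=\frac{\Psi(s)}{(1+\kappa\Psi(s))^3}\sim e^s.
\]
It follows that the analytic function $\sum_iu_ie^{s_i}=\sum_iu_it_ie^{\kappa t_i}$ vanishes at that point. The {\L}ojasiewicz inequality \cite[Theorem~6.4]{BM} now gives
\[
 \max_{2\le r\le R}|F_r|\gg\Bigl|\sum_iu_ie^{s_i}\Bigr|^M
\]
on the box. Finally, $e^{s_i}=e^{z/J}e^{j_i/J}$.

(b) Let $\Psi(s)=(-s)^{-1/\sigma}$. All $s_i$ lie in a fixed compact interval $\Omega\subset(-\infty,0)$ on which $\Psi_N\to\Psi$ with all derivatives. Consider the matrix of divided differences
\[
 \bigl(\Psi^{(r)}[s_1,\dots,s_l]\bigr)_{2\le r\le k+1,\ 1\le l\le k}.
\]
It is continuous on $\Omega^k$, including where nodes coincide. A nontrivial combination of $\Psi'',\dots,\Psi^{(k+1)}$ is $(-s)^{-1/\sigma-k-1}$ times a nonzero polynomial of degree less than $k$. It cannot have $k$ zeros, counted with multiplicity. So the matrix is invertible everywhere, and its inverse is bounded on $\Omega^k$. Divided differences are bounded in terms of derivatives, so the same holds with $\Psi_N$ in place of $\Psi$ for large $N$.

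Define $v_1,\dots,v_k$ by the triangular system
\[
 u_i=\sum_{l\ge i}v_l\prod_{\substack{i'\le l\\ i'\ne i}}(s_i-s_{i'})^{-1}.
\]
Then $F_r(u)=\sum_lv_l\Psi_N^{(r)}[s_1,\dots,s_l]$, so $\max_r|F_r(u)|\gg\max_l|v_l|$. The nodes are $1/J$-separated, so $\max_i|u_i|\le kJ^{k-1}\max_l|v_l|$.
\end{proof}

\begin{lemma}\label{lem:osc}
Fix $k,A,R$. Suppose that $|h_i|\le J^A$ and that $\max_{2\le r\le R}|F_r(h)|\ge J^{-A}$ for all $z\in[0,1]$. Then, for every fixed $B$,
\begin{equation}\label{eq:osc}
 \int_0^1\ee\Bigl(L\sum_ih_i\Psi_N\Bigl(\frac{j_i+z}J\Bigr)\Bigr)\dd z\ll J^{-B}.
\end{equation}
\end{lemma}

\begin{proof}
Write the phase as $L\Theta(z)$. At each $z$, some derivative of $\Theta$ of order between $2$ and $R$ has modulus at least $J^{-A-R}$. All derivatives up to order $R+1$ are $O(J^A)$. So $[0,1]$ splits into $O(J^{2A+R})$ intervals, on each of which one fixed derivative of order between $2$ and $R$ has modulus at least $J^{-A-R}/2$. By van der Corput's lemma \cite[Chapter~VIII, Proposition~2]{Stein}, the integral is
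\[
 \ll J^{2A+R}(LJ^{-A-R})^{-1/R}.
\]
Now use \eqref{eq:JL}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}

\begin{proof}
Put $k=k_1+\dots+k_p$. Applying \eqref{eq:sandwich} to an interval containing all the $I_l$ gives $\sum_l\xi_j(I_l)\le1$. Hence the moment equals
\begin{equation}\label{eq:expand}
 \sum_{\substack{j_1,\dots,j_k\in\cJ\\ \text{distinct}}}\EE\prod_{i=1}^k\xi_{j_i}(I_i'),
\end{equation}
where the list $I_1',\dots,I_k'$ contains each $I_l$ exactly $k_l$ times.

In case (Log), let $\cD$ be given by Proposition~\ref{prop:count} with $\gamma=1/\beta$, $\varepsilon=1/(2k)$ and $C$ large. In case (Pow), let $\cD=\emptyset$. Call distinct indices $j,j'$ \emph{adjacent} if $j-j'$ or $j'-j$ lies in $\cD$. This makes each tuple in \eqref{eq:expand} a graph. By choosing a spanning forest, we see that in case (Log) the number of tuples with $c$ connected components is
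\begin{equation}\label{eq:forest}
 \ll J^c(1+\sharp\cD)^{k-c}\ll J^{c+1/2}.
\end{equation}

\smallskip
\noindent\textbf{Part 1: Tuples without adjacent indices.} Let $h\in\ZZ^k\setminus\{0\}$ with $|h_i|\le J^{k+1}$. We claim that \eqref{eq:osc} holds. In case (Pow) this follows from Lemmas~\ref{lem:deriv}(b) and~\ref{lem:osc}. In case (Log), reorder the indices so that $h_1\ne0$. Proposition~\ref{prop:count} with $d_i=j_i-j_1$ gives
\begin{equation}\label{eq:lower}
 \Bigl|\sum_ih_ie^{j_i/J}\Bigr|\ge J^{-O(1)}.
\end{equation}
The claim follows from Lemma~\ref{lem:deriv}(a), applied to $u=q^{-C}h$, and Lemma~\ref{lem:osc}.

By the Erd\H os--Tur\'an--Koksma inequality \cite{KN}, for each $b$ the law of $(\theta_{j_1},\dots,\theta_{j_k})$ on the torus has discrepancy $O(J^{-k-1})$ with respect to products of arcs. Thus \eqref{eq:sandwich} gives
\[
 \EE\prod_i\xi_{j_i}(I_i')=\prod_iw_{j_i}|I_i'|+O(J^{-k-1}).
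\]
By \eqref{eq:forest}, all but $O(J^{k-1/2})$ elements of $\cJ^k$ have distinct, non-adjacent entries. So by \eqref{eq:w}, these tuples contribute $\prod_i(\delta_1-\delta_0)|I_i'|+O(J^{-1/2})$ to \eqref{eq:expand}.

\smallskip
\noindent\textbf{Part 2: The remaining tuples.} These occur only in case (Log). Suppose that a tuple has $c<k$ components. Choose two distinct indices $j_0',j_1'$ in one component, and one index $j_2',\dots,j_c'$ in each of the others. If the product in \eqref{eq:expand} is nonzero, then each of
\[
 \theta_{j_0'},\qquad \theta_{j_1'}-\theta_{j_0'},\quad\dots,\quad\theta_{j_c'}-\theta_{j_0'}
\]
lies in a prescribed arc of length $O(1/J)$.

The $c$ differences depend on $z$ but not on $b$. Take a nonzero frequency $(h_1,\dots,h_c)$ with $|h_i|\le J^{k+1}$, and put $h_0=-h_1-\dots-h_c$. We check \eqref{eq:lower} for the indices $j_0',\dots,j_c'$. If $h_i\ne0$ for some $i\ge2$, it follows from Proposition~\ref{prop:count}, because $j_i'$ is adjacent to none of the other chosen indices. Otherwise the sum is $h_1(e^{j_1'/J}-e^{j_0'/J})$, which has modulus $\gg1/J$.

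As in Part 1, the differences therefore have discrepancy $O(J^{-k-1})$. They lie in the prescribed arcs with probability $O(J^{-c})$. For fixed $z$, the variable $\theta_{j_0'}$ runs through $q$ equally spaced points of $\RR/\ZZ$ as $b$ varies. Since $q\asymp J$, it lies in its arc with conditional probability $O(1/J)$. So the tuple contributes $O(J^{-c-1})$. By \eqref{eq:forest}, all such tuples together contribute $O(J^{-1/2})$.
\end{proof}

\section{Completion of the argument}\label{sec:completion}

\begin{lemma}\label{lem:law}
Assume \eqref{eq:form}, \eqref{eq:JL}, and either \textup{(Log)} or \textup{(Pow)}, with $N\in\NN$. For disjoint bounded intervals $I_l$, the variables $X_N(I_l)$ converge jointly in law to independent Poisson variables with means $|I_l|$. Moreover, $G_N(s)\to e^{-s}$ for all $s>0$.
\end{lemma}

\begin{proof}
Take $\delta_0=\delta$ and $\delta_1=1-\delta$ with $\delta$ small. By Proposition~\ref{prop:moments} and the method of moments, the $Y_N(I_l)$ converge to independent Poisson variables with means $(1-2\delta)|I_l|$. For large $N$ we have $Y_N(I)\le X_N(I)$, and always $\EE X_N(I)=|I|$. Hence
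\[
 \PP\bigl(X_N(I)\ne Y_N(I)\bigr)\le\EE\bigl(X_N(I)-Y_N(I)\bigr)\to2\delta|I|.
\]
Letting $\delta\to0$ proves the first assertion.

An arc of length $g$ between consecutive points contributes $\max(g-s/N,0)$ to the probability that $X_N([0,s])=0$. Therefore
\[
 \int_s^\infty G_N(v)\dd v=\PP\bigl(X_N([0,s])=0\bigr)\to e^{-s}\qquad(s>0).
\]
Since $G_N$ is nonincreasing, taking difference quotients on both sides of $s$ gives $G_N(s)\to e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
After replacing $x_n$ by $-x_n$ if necessary, we may assume that $\beta>0$. Then \eqref{eq:form}, \eqref{eq:JL} and (Log) hold with
\[
 J=q\beta,\qquad \kappa=\frac N\beta\Bigl(\alpha-\frac aq\Bigr),\qquad c_N=J\log N.
\]
Lemma~\ref{lem:law} gives the exponential gaps.

For the correlations, we show that $\EE X_N(I)^k=O(1)$ for each $k$ and each $I=[-s,s]$. Let $N_0=N^{1/k}$. For $T=2^{-i}N\ge N_0$, let $Z_T$ be the contribution to $X_N(I)$ from $T/2<n\le T$. Then $Z_T\le Y_T(I)$, where $Y_T$ is formed at scale $T$ with $\delta_0=1/4$ and $\delta_1=5/4$.

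The conditions \eqref{eq:hyp} hold with $T$ in place of $N$ for every choice of $T=T(N)\in[N_0,N]$. So Proposition~\ref{prop:moments} gives $\EE Z_T^{2k}=O(1)$ uniformly in $T$. Also $\PP(Z_T\ne0)\le\EE Z_T\le2sT/N$. By the Cauchy--Schwarz inequality,
\[
 (\EE Z_T^k)^{1/k}\ll(T/N)^{1/(2k)},
\]
and the sum of these bounds over $T$ is $O(1)$. For $N>2s$, the contribution $Z$ from $n\le N_0$ satisfies $Z\le N_0$. Hence $\EE Z^k\le N_0^{k-1}\cdot2sN_0/N=2s$. Minkowski's inequality now gives $\EE X_N(I)^k=O(1)$.

Thus the convergence in Lemma~\ref{lem:law} extends to all mixed moments. So the $k$th factorial moment measure of the points $N(x_n-y-m)$ converges vaguely to Lebesgue measure on $\RR^k$. Integrate
\[
 \chi(v_1)F(v_1-v_2,\dots,v_{k-1}-v_k),\qquad \chi\in C_c(\RR),\quad \int\chi=1,
\]
against this measure. For large $N$ the result is exactly $R_{k,N}(F)$. Hence $R_{k,N}(F)\to\int F$.
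\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose reduced fractions $a_i/q_i$ with $q_i$ strictly increasing and $|\alpha-a_i/q_i|\le q_i^{-i^2-1}$. Put
\[
 \mathcal N=\NN\cap\bigcup_{i\ge1}\bigl[q_i^{\,i},q_i^{\,i^2}\bigr].
\]
This set has upper logarithmic density one. For $N$ in the $i$th interval we have $\log q_i/\log N\le1/i$ and $|\alpha-a_i/q_i|\le1/(q_iN)$. So Theorem~\ref{thm:uniform} applies along $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By reflection we may assume that $\beta<0$. It suffices to verify the hypotheses of Lemma~\ref{lem:law} in case (Pow).

(i) There are reduced fractions $a/q$ with $q\to\infty$ and $|q\alpha-a|\le Wq^{-1/\sigma}$, where $W\to\infty$ and $W=q^{o(1)}$. Put
\[
 N=\lfloor(q/W)^{1/\sigma}\rfloor,\qquad J=|\beta|qN^{-\sigma}.
\]
Then $J\asymp W$ and $L=q^{1/\sigma-1-o(1)}$, which gives \eqref{eq:JL}. Moreover $N|q\alpha-a|\le W^{1-1/\sigma}=o(1)$. So \eqref{eq:form} holds with $\phi_N(t)=-t^{-\sigma}+\kappa_Nt$, where $\kappa_N\to0$.

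(ii) By Khintchine's theorem, almost every $\alpha$ has infinitely many reduced approximations with $|q\alpha-a|\le1/(q\log q)$. Put
\[
 W=\log\log q,\qquad N=\Bigl\lfloor\frac{q\log q}W\Bigr\rfloor,\qquad J=\frac{|\beta|q\log N}N.
\]
Then $J\asymp W$ and $L\sim(\log q)/W$, which gives \eqref{eq:JL}. Moreover $N|q\alpha-a|\le1/W$. So \eqref{eq:form} holds with
\[
 \phi_N(t)=-\frac1t\Bigl(1+\frac{\log t}{\log N}\Bigr)+\kappa_Nt,\qquad\kappa_N\to0.
\]
This is case (Pow) with $\sigma=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{A pair correlation problem, and counting lattice points with the zeta function}, Geom. Funct. Anal. 31 (2021), 483--512.

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

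\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{vdD1} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. 15 (1986), 189--193.

\bibitem{vdD2} L. van den Dries, \emph{Limit sets in o-minimal structures}, in: O-minimal Structures (Lisbon, 2003), Cuvillier, 2005.

\bibitem{EMV} D. El-Baz, J. Marklof and I. Vinogradov, \emph{The two-point correlation function of the fractional parts of $\sqrt n$ is Poisson}, Proc. Amer. Math. Soc. 143 (2015), 2815--2828.

\bibitem{EM} N. Elkies and C. McMullen, \emph{Gaps in $\sqrt n$ mod $1$ and ergodic theory}, Duke Math. J. 123 (2004), 95--139.

\bibitem{Hab} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. 24 (2018), 1633--1675.

\bibitem{Hauke} M. Hauke, \emph{The bad and rough rotation is Poissonian}, preprint, 2025.

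\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{LRT} C. Lutsko, N. Rome and N. Technau, \emph{Poissonian correlations of $\alpha n^d$ mod $1$}, arXiv:2605.06974.

\bibitem{LT} C. Lutsko and N. Technau, \emph{Full Poissonian local statistics of slowly growing sequences}, Compos. Math. 161 (2025).

\bibitem{LT2} C. Lutsko and N. Technau, \emph{$m$-point correlations of the fractional parts of $\alpha n^\theta$}, Amer. J. Math.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{Gaps between logs}, Bull. Lond. Math. Soc. 45 (2013), 1267--1280.

\bibitem{PW} J. Pila and A. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{RSZ} Z. Rudnick, P. Sarnak and A. Zaharescu, \emph{The distribution of spacings between the fractional parts of $n^2\alpha$}, Invent. Math. 145 (2001), 37--57.

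\bibitem{RZ} Z. Rudnick and A. Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. 14 (2002), 691--712.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{TZZ1} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Metric Poissonian pair correlation property. Part 1: The case $n+\log n$}, arXiv:2610.22836.

\bibitem{TZZ2} B. Tan, Z. Zhang and Q.-L. Zhou, \emph{Distributional properties of $n\alpha+\theta\log n$}, arXiv:2612.24537.

\bibitem{TY} N. Technau and N. Yesha, \emph{On the correlations of $n^\alpha$ mod $1$}, J. Eur. Math. Soc. 25 (2023).

\bibitem{Yesha} N. Yesha, \emph{The pair correlation of $\alpha n+\beta\log n$ modulo one}, arXiv:2611.32367.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

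\end{document}
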